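\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\overline{M}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\sm}{\smallsetminus}

\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Extremal surfaces on moduli spaces of rational curves]{Infinitely many extremal surfaces on the moduli space of rational curves with eight marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many rigid surfaces on $\M_{0,8}$ whose classes span distinct extremal rays of the pseudoeffective cone of $2$-cycles. It follows that this cone is not polyhedral on $\M_{0,n}$ for any $n\geq 8$. The surfaces come from sections of a rational elliptic surface, and their extremality is proved by lifting a numerical certificate along forgetful morphisms.
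\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The moduli space $\M_{0,n}$ of stable $n$-pointed curves of genus zero is a smooth projective variety of dimension $n-3$. Its interior $M_{0,n}$ is the locus of smooth curves. The rest is covered by the boundary divisors $\delta_I=\delta_{I^c}$, where a node separates the markings in $I$ from the others. We write $\Eff_k(\M_{0,n})$ for the closed convex cone spanned by the numerical classes of $k$-dimensional subvarieties. Throughout, the ground field is algebraically closed of characteristic different from $2$.

Fulton asked whether these cones are generated by boundary strata \cite[1.1]{KM}. Keel and Vermeire \cite{V} showed that this fails for surfaces on $\M_{0,6}$, which leaves the following

\begin{Question}\label{question} For which $n$ and $1\leq k\leq n-4$ is $\Eff_k(\M_{0,n})$ polyhedral? \end{Question}

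For divisors the answer is known. The cone is polyhedral for $n=6$ by Hassett and Tschinkel \cite{HT}. Many extremal divisors for larger $n$ were found by Castravet and Tevelev \cite{CT} and by Opie \cite{O}. The cone was shown not to be polyhedral for $n\geq 10$ by Castravet, Laface, Tevelev and Ugaglia \cite{CLTU}, for $n\geq 8$ by Mullane \cite{Mu}, and for $n=7$ by Braun \cite{Br}. Braun's theorem spreads formally to all cycles of dimension $3\leq k\leq n-4$. It does not reach surfaces, which are divisors only on $\M_{0,6}$. For curves, the boundary strata generate the cone when $n\leq 8$ \cite{KM,FM}, and Alexeev has shown that they do not when $n$ is very large \cite{A}.

In the intermediate range, Chen and Coskun \cite{CC2} found infinitely many extremal cycles of codimension two in genus one and two. In genus zero, they and Blankers \cite{Bl} proved extremality of boundary strata. Schaffler \cite{S} showed that the strata and the lifts of the Keel--Vermeire divisors do not generate the effective $2$-cycles on $\M_{0,7}$. These results in genus zero involve only finitely many classes for each $n$. We answer \ref{question} for surfaces whenever $n\geq 8$.

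\begin{Theorem}\label{main} There are irreducible surfaces $S_1,S_2,\ldots\subset\M_{0,8}$, all meeting the interior, whose classes span pairwise distinct extremal rays of $\Eff_2(\M_{0,8})$. Each is rigid: an effective cycle with class on the ray of $S_m$ is a multiple of $S_m$. \end{Theorem}

\begin{Corollary}\label{allk} The cone $\Eff_2(\M_{0,n})$ is not polyhedral for $n\geq 8$. Together with \cite{Br}, this shows that $\Eff_k(\M_{0,n})$ is not polyhedral for all $n\geq 8$ and $2\leq k\leq n-4$. \end{Corollary}

The only case of \ref{question} with $k\geq 2$ that remains is that of surfaces on $\M_{0,7}$, which we do not decide.

In \S\ref{conditions}, we consider surfaces that are separated from all other surfaces by a linear function. For divisors such a function is usually supplied by a covering family of curves, as in \cite[4.1]{CC1} and \cite[\S6]{O}. We show how to lift the function from $\M_{0,n}$ to $\M_{0,n+1}$. Push-forward arguments for extremality go back to \cite{CC2}; lifting the function itself has the advantages that it can be iterated and that it controls the closure of the effective cone. The input is a divisor that is nef on suitable fibers of the forgetful morphism, and in \S\ref{weights} we specify such divisors by weights on sets of markings.

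In \S\ref{involution}, we lift a Keel--Vermeire divisor to a surface on $\M_{0,7}$ fixed by an involution. The universal curve over this surface is fibered in double covers of rational elliptic surfaces, whose sections we study in \S\ref{elliptic}. Sections of elliptic fibrations are a classical source of infinitely many negative curves, and the group law of an elliptic curve also underlies the results on divisors in \cite{CC1,CLTU,Br}. In \S\ref{eight}, we lift a second time and prove \ref{main}. In \S\ref{more}, we deduce \ref{allk} and comment on the case of seven points.

\section{Negative surfaces and conditions for extremality}\label{conditions}

We call an irreducible surface $Z\subset\M_{0,n}$ \textbf{negative} if there is a linear function $\gamma$ on numerical classes of $2$-cycles such that
\[ \gamma(Z)<0,\qquad \gamma(T)\geq 0\ \text{ for every irreducible surface } T\neq Z. \]
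Given such a $\gamma$ and an ample divisor $H$, choose $t>0$ so that the function $\eta(\alpha)=H^2\cdot\alpha+t\gamma(\alpha)$ vanishes on $Z$. Then
\begin{equation}\label{eta}
\eta(Z)=0,\qquad \eta(T)\geq H^2\cdot T\ \text{ for every irreducible surface } T\neq Z.
\end{equation}
The next lemma is the analogue for surfaces of \cite[4.1]{CC1} and \cite[\S6]{O}.

\begin{Lemma}\label{extremal} A negative surface is rigid and spans an extremal ray of $\Eff_2(\M_{0,n})$. Distinct negative surfaces span distinct rays. \end{Lemma}

\begin{proof} The function $\eta$ of \eqref{eta} is non-negative on $\Eff_2(\M_{0,n})$, so its zero set in the cone is a face. Let $\alpha$ lie in this face, and write $\alpha=\lim\,(c_jZ+\beta_j)$ with $c_j\geq 0$ and with $\beta_j$ an effective cycle not involving $Z$. Then $H^2\cdot\beta_j\leq\eta(\beta_j)\to 0$.

For ample divisors $A$ and $A'$, the non-negative number $A\cdot A'\cdot\beta_j$ is at most a fixed multiple of $H^2\cdot\beta_j$. The products $A\cdot A'$ span the classes of codimension two, because the Chow ring of $\M_{0,n}$ is generated by divisors \cite{Ke}. Hence $\beta_j\to 0$, and the face is the ray of $Z$.

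An effective cycle with class on this ray is killed by $\eta$, so by \eqref{eta} it is supported on $Z$. This proves the remaining assertions. \end{proof}

We now fix notation for the rest of the paper. Markings are indexed by a finite set $L$, and
\[ \pi\colon\M_{0,L\cup\{x\}}\longrightarrow\M_{0,L} \]
is the morphism forgetting an additional marking $x$. It is also the universal curve. For a set $Q$ of four markings, let $\tau_Q$ be the forgetful morphism to $\M_{0,Q}\simeq\Pj^1$, and let $X_Q$ be the pull-back of the class of a point. We use these symbols on every moduli space whose markings include $Q$. Put
\[ U_Q=\tau_Q^{-1}(M_{0,Q})\subset\M_{0,L}. \]

When $Q$ is understood, $W_\lambda$ denotes the set $W\cap\tau_Q^{-1}(\lambda)$. Suppose that $W$ is the closure of an irreducible locally closed surface $W^\circ$ on which $\tau_Q$ is not constant. Then $W_\lambda$ is the closure of $W^\circ_\lambda$ for all but finitely many $\lambda$. Indeed, $W_\lambda$ has pure dimension one, and $W\sm W^\circ$ contains only finitely many curves.

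\begin{Theorem}\label{lifting} Let $Z\subset\M_{0,L}$ be a negative surface, let $Q\subset L$ have four elements, and let $S\subset\pi^{-1}(Z)$ be an irreducible surface on which $\tau_Q$ is not constant. Suppose that a divisor $D$ on $\M_{0,L\cup\{x\}}$ has the following properties.
\begin{itemize}
\item[(a)] It has non-negative degree on every component of every fiber of $\pi$ over $U_Q$.
\item[(b)] For infinitely many $\lambda$, an irreducible curve $C\subset\pi^{-1}(Z_\lambda)$ satisfies $D\cdot C<0$ if and only if $C\subset S$.
\end{itemize}
Then $S$ is negative. \end{Theorem}

\begin{proof} Write $X=X_Q$. On a nodal tree of rational curves, a line bundle of non-negative degree on each component is globally generated and has no $H^1$. By (a) and cohomology and base change, $\pi^*\pi_*\mathcal O(D)\to\mathcal O(D)$ is therefore surjective over $U_Q$. Choose an ample divisor $H$ on $\M_{0,L}$ such that $\pi_*\mathcal O(D)\otimes\mathcal O(H)$ is globally generated and $H-X$ is nef. Then $D+\pi^*H$ has no base points on $\pi^{-1}(U_Q)$.

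Let $T\subset\M_{0,L\cup\{x\}}$ be an irreducible surface. If $\tau_Q$ is constant on $T$, then $X\cdot T=0$. Otherwise, for any $\lambda$, the class $X\cdot T$ is represented by an effective cycle with support $T_\lambda$. Taking $\lambda\in M_{0,Q}$, we obtain in both cases $(D+\pi^*H)\cdot X\cdot T\geq 0$. Thus
\begin{equation}\label{bound}
D\cdot X\cdot T\ \geq\ -H\cdot X\cdot\pi_*T\ \geq\ -H^2\cdot\pi_*T.
\end{equation}

Take $\eta$ as in \eqref{eta} for $Z$ and $H$, and define
\[ \gamma'(\alpha)=D\cdot X\cdot\alpha+\eta(\pi_*\alpha). \]
If $\pi(T)\neq Z$, then $\pi_*T$ is zero or a positive multiple of a surface other than $Z$. In this case \eqref{eta} and \eqref{bound} give $\gamma'(T)\geq 0$.

If $T\subset\pi^{-1}(Z)$, then $\gamma'(T)=D\cdot X\cdot T$. For $T=S$ this is negative by (b). For $T\neq S$ it is zero if $\tau_Q$ is constant on $T$. Otherwise, since $T\cap S$ contains only finitely many curves, we can choose $\lambda$ as in (b) so that no component of $T_\lambda$ lies in $S$. Then $\gamma'(T)\geq 0$ by (b). \end{proof}

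\section{Divisors on the universal curve specified by weights}\label{weights}

Fix $Q\subset L$ with four elements. A \textbf{tail} is a subset $I\subset L$ with $|I|\geq 2$ and $|I\cap Q|\leq 1$.

A stable curve $C$ parameterized by $U_Q$ has a unique \textbf{central component}, the one onto which the markings in $Q$ project to four distinct points. Each node of $C$ cuts off a connected subcurve not containing the central component. The markings on that subcurve form a tail $I$. We say that $I$ \textbf{occurs} in $C$, and we denote the subcurve by $C_I$.

Choose a three-element subset $Q'\subset Q$. For an integer $d$ and an integer-valued function $v$ on tails, define
\begin{equation}\label{Ddv}
D(d,v)=d\,X_{Q'\cup\{x\}}-\sum_{I\text{ a tail}}v(I)\,\delta_{I\cup\{x\}}.
\end{equation}

\begin{Lemma}\label{degrees} On a fiber $C$ of $\pi$ over $U_Q$, the divisor $D(d,v)$ has total degree $d$, and it has degree $v(I)$ on $C_I$ for every tail $I$ occurring in $C$. It satisfies condition \textup{(a)} of \ref{lifting} provided that, for every collection of pairwise disjoint tails $J_1,\dots,J_r$ with $r\geq 0$,
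\begin{equation}\label{superadditive}
\sum_i v(J_i)\leq d,\qquad\text{and}\qquad\sum_i v(J_i)\leq v(I)\ \text{ for every tail } I\supset\bigcup_i J_i.
\end{equation}
\end{Lemma}

\begin{proof} The class $X_{Q'\cup\{x\}}$ has degree one on the central component and degree zero on the others. If $I$ does not occur in $C$, then $\delta_{I\cup\{x\}}$ is disjoint from $C$.

Suppose that $I$ occurs. Then $\delta_{I\cup\{x\}}$ contains $C_I$ and meets the rest of $C$ transversally at the corresponding node. Since
\begin{equation}\label{pullback}
\pi^*\delta_I=\delta_{I\cup\{x\}}+\delta_{(L\sm I)\cup\{x\}},
\end{equation}
it has degree $-1$ on the component of $C_I$ through that node, degree $1$ on the other component through that node, and degree zero elsewhere. This gives the first assertion.

The degree of $D(d,v)$ on a single component is therefore $d-\sum v(J_i)$ if the component is central, and is of the form $v(I)-\sum v(J_i)$ otherwise. Here the $C_{J_i}$ are the subcurves attached to the component on the side away from the center. These numbers are non-negative by \eqref{superadditive}. \end{proof}

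\begin{Remark}\label{restriction} Let $B\subset U_Q$ be a smooth complete curve meeting the interior, and suppose that the surface $\Sigma=\pi^{-1}(B)$ is smooth. Then $B$ meets every boundary divisor transversally. By \eqref{pullback}, the restriction of $\delta_{I\cup\{x\}}$ to $\Sigma$ is the sum of the reduced curves $C_I$, taken over the fibers $C$ in which $I$ occurs. \end{Remark}

\section{Surfaces fixed by an involution}\label{involution}

We use the sets of markings
\[ L_6=\{0,\infty,a,a',b,b'\},\qquad L_7=L_6\cup\{e\},\qquad L_8=L_7\cup\{x\}, \]
and we identify $\M_{0,L_n}$ with $\M_{0,n}$. On a smooth curve we place the markings $0$ and $\infty$ at the points of $\Pj^1$ with the same names. The position of any other marking $i$ is written $p_i$.

Let $Z_6\subset\M_{0,6}$ be the closure of the locus $p_ap_{a'}=p_bp_{b'}$. Let $Z_7\subset\M_{0,7}$ be the closure of the locus
\[ p_e=1,\qquad p_{a'}=p_a^{-1},\qquad p_{b'}=p_b^{-1}. \]
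Both are irreducible surfaces. On each, an involution of $\Pj^1$ exchanges the markings of $L_6$ in three pairs, and on $Z_7$ it fixes $e$.

The surface $Z_6$ is a Keel--Vermeire divisor. The following fact is well known \cite{V,HT}; the covering family that we use is the case $k=1$ of \cite[\S5]{O}.

\begin{Lemma}\label{Z6} The surface $Z_6$ is negative. \end{Lemma}

\begin{proof} By \cite{Ka}, the space $\M_{0,6}$ is obtained from $\Pj^3$, with coordinates $[p_a:p_{a'}:p_b:p_{b'}]$, by blowing up the four coordinate points and $q=[1:1:1:1]$, and then the ten lines joining these points. The surface $Z_6$ is the proper transform of a smooth quadric. This quadric contains the five points and exactly four of the ten lines, and none of the four passes through $q$.

A general plane section of the quadric through $q$ is a smooth conic that misses the coordinate points and meets each of the four lines once. Its proper transform $\Gamma$ satisfies $\Gamma\cdot Z_6=4-1-4=-1$. These curves sweep out a dense subset of $Z_6$, so $\Gamma\cdot T\geq 0$ for every other prime divisor $T$. \end{proof}

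\begin{Proposition}\label{Z7} The surface $Z_7$ is negative. \end{Proposition}

\begin{proof} We apply \ref{lifting} to $Z_6$, with $Q=\{0,\infty,a,a'\}$ and with $e$ as the additional marking. Put $v(I)=1$ if $\{b,b'\}\subset I$, and $v(I)=0$ for all other tails. The inequalities \eqref{superadditive} hold with $d=2$, so $D=D(2,v)$ satisfies (a).

Use the coordinate $\lambda=p_a/p_{a'}$ on $\M_{0,Q}$. Take $\lambda$ general and write $\lambda=\alpha^2$. Then $(Z_6)_\lambda$ is the smooth rational curve with parameter $s$ given by
\[ (p_a,p_{a'},p_b,p_{b'})=(\alpha,\alpha^{-1},s,s^{-1}). \]
The six markings give sections of $\Pj^1\times\Pj^1\to\Pj^1$. They meet transversally, two at a time, and the universal curve $\Sigma$ over $(Z_6)_\lambda$ is the blow-up of their intersection points.

The only tail of nonzero weight that occurs is $\{b,b'\}$. It occurs at $s=\pm 1$, where it corresponds to the exceptional curves $T_\pm$ over the points $(1,1)$ and $(-1,-1)$. Let $A$ be the pull-back to $\Sigma$ of the class of a constant section. By \ref{restriction},
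\[ D|_\Sigma\sim 2A-T_+-T_-\sim C_++C_-, \]
where $C_\pm$ is the proper transform of the constant section $p_e=\pm1$.

The curves $C_+$ and $C_-$ are disjoint and have self-intersection $-1$. Hence they are exactly the irreducible curves on $\Sigma$ on which $D$ is negative. Rescaling $\Pj^1$ by $\pm1$ to make $p_e=1$, we see that $C_+\cup C_-=(Z_7)_\lambda$. This is (b). \end{proof}

\section{Sections of a rational elliptic surface}\label{elliptic}

Let $\Lambda=\mathbb A^1\sm\{0,1,-1\}$ and fix $\lambda\in\Lambda$. Let $Y_\lambda$ be the blow-up of $\Pj^1\times\Pj^1$, with coordinates $(u,w)$, at the eight points of
\[ \{0,\infty\}^2\cup\{1,\lambda\}^2. \]
Write $E_{p,q}$ for the exceptional curve over $(p,q)$, and $h$ for the pull-back of the class of bidegree $(1,1)$. The proper transforms of the four lines $u=0$, $u=\infty$, $w=0$, $w=\infty$ will be called the \textbf{sides}. Put
\[ F=-K_{Y_\lambda}=2h-\sum E_{p,q},\qquad R=h-E_{0,0}-E_{\infty,\infty}-E_{1,\lambda}-E_{\lambda,1}. \]
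Then $F^2=F\cdot R=0$ and $R^2=-2$, while $E_{0,0}\cdot F=E_{0,0}\cdot R=1$.

\begin{Lemma}\label{fibers} The class $F$ is the fiber class of a morphism $Y_\lambda\to\Pj^1$, and $R$ has degree zero on every component of every fiber. The sides are components of fibers. \end{Lemma}

\begin{proof} Let $f(z)=(z-1)(z-\lambda)/z$, and consider the pencil $f(u)=tf(w)$ of curves of bidegree $(2,2)$. The member $t=0$ consists of the lines $u=1$, $u=\lambda$, $w=0$, $w=\infty$. The member $t=\infty$ consists of the lines $u=0$, $u=\infty$, $w=1$, $w=\lambda$. These two members meet transversally, exactly at our eight points. So the pencil defines a morphism on $Y_\lambda$ with fiber class $F$, and the exceptional curves are sections of it.

For $t\neq 0,\infty$, both projections of the member $f(u)=tf(w)$ are finite of degree two. If this member is not integral, it therefore contains the graph $w=\mu(u)$ of an automorphism of $\Pj^1$. Comparing poles and zeros in the identity $f=t\cdot(f\circ\mu)$, we find that $\mu$ preserves both $\{0,\infty\}$ and $\{1,\lambda\}$. Since $\lambda^2\neq 1$, this forces $\mu(u)=u$ or $\mu(u)=\lambda/u$, and then $t=1$.

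Thus a fiber component that is not a whole fiber is the proper transform of one of the eight lines above, or of one of the curves $w=u$ and $uw=\lambda$. Of the four points appearing in $R$, each line contains exactly one and each of the two curves contains exactly two. So $R$ has degree zero on all of them. \end{proof}

\begin{Proposition}\label{Gm} Let $m\geq 1$ and $c=m^2+m$. The class
\[ G=E_{0,0}-mR+cF \]
contains a unique effective divisor $G_{m,\lambda}$, which is a smooth rational curve of self-intersection $-1$. Its image in $\Pj^1\times\Pj^1$ has bidegree $(2m^2+m,\,2m^2+m)$. Moreover:
\begin{itemize}
\item $G$ has degree $c$ on $E_{0,\infty}$, $E_{\infty,0}$, $E_{1,1}$ and $E_{\lambda,\lambda}$;
\item $G$ has degree $m^2$ on $E_{\infty,\infty}$, $E_{1,\lambda}$ and $E_{\lambda,1}$;
\item $G$ has degree $1$ on the sides $u=0$ and $w=0$, and degree $0$ on the other two sides.
\end{itemize}
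\end{Proposition}

\begin{proof} The degrees follow from the definitions and \ref{fibers}. We also have $G\cdot F=1$ and
\[ G^2=-1-2m-2m^2+2c=-1, \]
so $\chi(\mathcal O(G))=1$. The class $K_{Y_\lambda}-G$ is negative against the nef class $F$. Hence $H^2(\mathcal O(G))=0$, and $G$ is effective.

Since $G\cdot F=1$, any member of $|G|$ has the form $G_0+V$, where $G_0$ is irreducible with $G_0\cdot F=1$, and $V$ is effective and supported in fibers. By \ref{fibers}, $G\cdot V=E_{0,0}\cdot V\geq 0$. By the Hodge index theorem, $V^2\leq 0$, with equality only if $V$ is numerically a multiple of $F$. Adjunction now gives
\[ -1\leq 2p_a(G_0)-1=G_0^2=-1-2\,G\cdot V+V^2. \]
It follows that $p_a(G_0)=G\cdot V=V^2=0$. As $G\cdot F=1$, we conclude that $V=0$. An irreducible curve of negative self-intersection is the only member of its linear system. \end{proof}

\begin{Example} The curve $G_{1,\lambda}$ comes from the curve of bidegree $(3,3)$ that has double points at $(0,\infty)$, $(\infty,0)$, $(1,1)$, $(\lambda,\lambda)$ and passes through $(\infty,\infty)$, $(1,\lambda)$, $(\lambda,1)$. \end{Example}

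The surfaces $Y_\lambda$ form a smooth projective family $\mathcal Y\to\Lambda$, and the formula for $G$ defines a line bundle on $\mathcal Y$ with $h^0=1$ on every fiber. By Grauert's theorem, the curves $G_{m,\lambda}$ are the fibers of a divisor $\mathcal G_m\subset\mathcal Y$.

\section{Extremal surfaces on $\M_{0,8}$}\label{eight}

Now let $\pi\colon\M_{0,8}\to\M_{0,7}$ forget $x$. Take $Q=\{0,\infty,a,b\}$, with the coordinate $\lambda=p_b/p_a$ on $\M_{0,Q}$. For $\lambda\in\Lambda$, let $B_\lambda\subset\M_{0,7}$ be the complete curve with parameter $s$ given by
\begin{equation}\label{family}
p_e=1,\qquad p_a=s,\qquad p_{a'}=\frac1s,\qquad p_b=\lambda s,\qquad p_{b'}=\frac1{\lambda s}.
\end{equation}
The morphism $\tau_{\{0,\infty,e,a\}}$ maps $B_\lambda$ isomorphically onto $\Pj^1$. We have $(Z_7)_\lambda=B_\lambda$ for all but finitely many $\lambda$. Put $\Sigma_\lambda=\pi^{-1}(B_\lambda)$ and write $z=p_x$.

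\begin{Lemma}\label{cover} The surface $\Sigma_\lambda$ is smooth, and the formulas
\[ u=z/s,\qquad w=\lambda sz \]
define a finite morphism $\varphi\colon\Sigma_\lambda\to Y_\lambda$ of degree two, branched along the four sides. The divisor $\varphi^*G$ has degree $2c+1$ on a fiber of $\Sigma_\lambda\to B_\lambda$, and degree $2m^2$ on the section $z=\infty$. The following table lists the singular fibers, the tails $I$ occurring in them, and the degree of $\varphi^*G$ on $C_I$.
\[
\begin{array}{c|c|c}
\text{fiber} & \text{tails} & \text{degrees}\\ \hline
s=0 & \{\infty,a',b'\},\ \{\infty,e,a',b'\} & 0,\ \ 2c\\
s=\infty & \{0,a',b'\},\ \{0,e,a',b'\} & 1,\ \ 2c+1\\
s=1 & \{e,a,a'\} & m^2\\
s=-1 & \{a,a'\} & m^2\\
s=1/\lambda & \{e,b,b'\} & m^2\\
s=-1/\lambda & \{b,b'\} & m^2\\
s^2=1/\lambda & \{a,b'\},\ \{b,a'\} & c,\ \ c
\end{array}
\]
\end{Lemma}

\begin{proof} Consider the seven sections $z=0$, $z=\infty$ and \eqref{family} on $\Pj^1\times\Pj^1$, with coordinates $(s,z)$. They meet at the four corners $\{0,\infty\}^2$, at the eight points of the torus where one of $p_a,p_b$ equals one of $p_{a'},p_{b'}$, and nowhere else. The sections through any of these twelve points have distinct tangents, because $\lambda\neq 1$ and the characteristic is not $2$. Blowing up the twelve points separates the sections and gives a family of stable curves, which is therefore $\Sigma_\lambda$. Since $\lambda^2\neq1$, the values of $s$ in the table are distinct. This gives the first two columns.

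Let $W$ be the blow-up of $\Pj^1\times\Pj^1$ at the corners. It is the toric surface whose rays are spanned by the eight nonzero vectors $(i,j)$ with $i,j\in\{-1,0,1\}$. Up to a translation of the torus, our formulas define the isogeny that acts on cocharacters by
\[ (i,j)\longmapsto(j-i,\ i+j). \]
This map has determinant $-2$ and permutes the rays. It induces a finite morphism $W\to W$ of degree two, which is \'etale on the torus. The four vectors $(\pm1,\pm1)$ go to twice a primitive vector, so the morphism is ramified along their divisors and maps them isomorphically onto the sides. The other four invariant divisors map with degree two onto the exceptional curves over the corners.

The equations $z=p_a,\,p_b,\,p_{b'},\,p_{a'}$ become $u=1$, $u=\lambda$, $w=1$, $w=\lambda$, respectively. So the eight points in the torus form the preimage of $\{1,\lambda\}^2$, and the morphism lifts to the finite morphism $\varphi$. The curves $C_I$ for tails containing $\{a,a'\}$, $\{b,b'\}$, $\{a,b'\}$, $\{b,a'\}$ map isomorphically onto $E_{1,\lambda}$, $E_{\lambda,1}$, $E_{1,1}$, $E_{\lambda,\lambda}$, respectively. The last five rows of the table now follow from \ref{Gm}.

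The fiber $s=0$ is a chain of three components, carrying the markings $\{0,a,b\}$, $\{e\}$ and $\{\infty,a',b'\}$. The first one is central. They correspond to the vectors $(1,1)$, $(1,0)$ and $(1,-1)$. Their push-forwards are the side $w=0$, the cycle $2E_{\infty,0}$, and the side $u=\infty$. Thus $\varphi^*G$ has degrees $1$, $2c$ and $0$ on them. This gives the first row and the total degree.

Similarly, the components of the fiber $s=\infty$ carry $\{\infty,a,b\}$, $\{e\}$ and $\{0,a',b'\}$. Their push-forwards are the side $w=\infty$, the cycle $2E_{0,\infty}$, and the side $u=0$. The degrees are $0$, $2c$ and $1$, which gives the second row. Finally, the section $z=\infty$ pushes forward to $2E_{\infty,\infty}$. \end{proof}

\begin{Lemma}\label{irreducible} The curve $C_{m,\lambda}=\varphi^{-1}(G_{m,\lambda})$ is irreducible and meets $M_{0,8}$. It is the only irreducible curve on $\Sigma_\lambda$ on which $\varphi^*G$ is negative. \end{Lemma}

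\begin{proof} Let $\Delta$ be the ramification curve over the side $u=0$. By \ref{Gm} we have $\varphi^*G\cdot\Delta=1$. If the preimage of $G_{m,\lambda}$ had two components, the covering involution would exchange them and fix $\Delta$, and this number would be even. So $C_{m,\lambda}$ is irreducible.

The complement of $M_{0,8}$ in $\Sigma_\lambda$ consists of the seven sections and the singular fibers. Each of these curves maps to a point or to a curve of bidegree at most $(1,1)$ in the $(u,w)$-plane, so none of them is $C_{m,\lambda}$.

For an irreducible curve $C\subset\Sigma_\lambda$, the number $\varphi^*G\cdot C=G\cdot\varphi_*C$ is negative exactly when $\varphi(C)=G_{m,\lambda}$. \end{proof}

We can now define the surfaces of \ref{main}. The locus in $M_{0,8}$ given by \eqref{family} with $\lambda\in\Lambda$ is an open subset of a torus with coordinates $(\lambda,s,z)$. Let $S_m^\circ$ be the preimage of $\mathcal G_m$ in this locus under
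\[ (\lambda,s,z)\longmapsto(\lambda,\ z/s,\ \lambda sz). \]
It has pure dimension two, and its fiber over each $\lambda\in\Lambda$ is the irreducible curve $C_{m,\lambda}\cap M_{0,8}$. Hence it is irreducible. Let $S_m\subset\pi^{-1}(Z_7)$ be its closure. Then $(S_m)_\lambda=C_{m,\lambda}$ for all but finitely many $\lambda$.

It remains to extend $\varphi^*G$ to a divisor to which \ref{lifting} applies. For a tail $I$ and a set of markings $J$, let $[J]$ be $1$ if $J\subset I$ and $0$ otherwise. Define
\begin{equation}\label{vm}
v_m(I)=\begin{cases}
m^2\,[a']+c\,[b'] & \text{if } a\in I,\\
c\,[a']+m^2\,[b'] & \text{if } b\in I,\\
2c\,[e,a',b'] & \text{if } \infty\in I,\\
2c\,[e,a',b']+[a',b'] & \text{if } 0\in I,\\
0 & \text{if } I\cap Q=\emptyset.
\end{cases}
\end{equation}
Taking $Q'=\{0,\infty,a\}$ in \eqref{Ddv}, put
\[ D_m=D(2c+1,v_m)+(2c+2m^2)\,X_{\{0,\infty,e,a\}}. \]

\begin{Lemma}\label{relnef} The divisor $D_m$ has non-negative degree on every component of every fiber of $\pi$ over $U_Q$. \end{Lemma}

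\begin{proof} The second summand of $D_m$ is pulled back from $\M_{0,7}$, so it suffices to check \eqref{superadditive}. The function $v_m$ is non-negative and increasing. Among disjoint tails contained in a given tail, at most one meets $Q$, and the others have weight zero. This proves the second inequality.

For the first, let $J_1,\dots,J_r$ be disjoint tails. A tail containing neither $a'$ nor $b'$ has weight zero. Suppose that some $J_i$ contains $0$ or $\infty$ and has nonzero weight. Then it contains both $a'$ and $b'$, so the sum is $v_m(J_i)\leq 2c+1$. Otherwise only the first two lines of \eqref{vm} contribute. Since $m^2\leq c$, each of the markings $a'$ and $b'$ adds at most $c$ to the sum, which is then at most $2c$. \end{proof}

\begin{Lemma}\label{extends} For $\lambda\in\Lambda$, the restriction of $D_m$ to $\Sigma_\lambda$ is numerically equivalent to $\varphi^*G$. \end{Lemma}

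\begin{proof} On the tails listed in \ref{cover}, the function \eqref{vm} takes the values in the last column of the table. By \ref{degrees}, the two divisors have the same degree on a whole fiber and on every subcurve $C_I$. So they have the same degree on every component of every fiber, and their difference is numerically a multiple of the fiber class.

To find the multiple, we intersect with the section $z=\infty$. On this section $X_{\{0,\infty,a,x\}}$ has degree zero and $X_{\{0,\infty,e,a\}}$ has degree one. The section meets $C_I$ exactly when $\infty\in I$, and this happens only for the two tails at $s=0$. By \ref{restriction}, the degree of $D_m$ on the section is
\[ (2c+2m^2)-0-2c=2m^2. \]
This is also the degree of $\varphi^*G$, so the multiple is zero. \end{proof}

\begin{proof}[Proof of \ref{main}] The surface $Z_7$ is negative by \ref{Z7}. We apply \ref{lifting} to $Z_7$, $S_m$ and $D_m$. Condition (a) is \ref{relnef}. For all but finitely many $\lambda$ we have $\pi^{-1}((Z_7)_\lambda)=\Sigma_\lambda$ and $(S_m)_\lambda=C_{m,\lambda}$, so condition (b) follows from \ref{irreducible} and \ref{extends}. Hence every $S_m$ is negative.

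The curves $G_{m,\lambda}$ have different bidegrees for different $m$, so the surfaces $S_m$ are pairwise distinct. The theorem now follows from \ref{extremal}. \end{proof}

\section{More marked points and cycles of higher dimension}\label{more}

\begin{Lemma}\label{spread} If $\Eff_k(\M_{0,n})$ is not polyhedral, then neither $\Eff_k(\M_{0,n+1})$ nor $\Eff_{k+1}(\M_{0,n+1})$ is polyhedral. \end{Lemma}

\begin{proof} The forgetful morphism $\pi$ has a section, so $\pi_*$ maps $\Eff_k(\M_{0,n+1})$ onto $\Eff_k(\M_{0,n})$.

Since $\pi$ is flat, $\pi^*$ preserves pseudoeffective classes. Conversely, suppose that $\pi^*\alpha$ is pseudoeffective and let $H$ be ample. Then $\pi_*(H\cdot\pi^*\alpha)$ is pseudoeffective, and it is a positive multiple of $\alpha$. Thus $\Eff_k(\M_{0,n})$ is the preimage of $\Eff_{k+1}(\M_{0,n+1})$ under $\pi^*$.

Linear images and preimages of polyhedral cones are polyhedral, so both assertions follow. \end{proof}

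\begin{proof}[Proof of \ref{allk}] By \ref{main}, the cone $\Eff_2(\M_{0,8})$ is not polyhedral, and \ref{spread} extends this to all $n\geq8$. By \cite[Theorem 1]{Br}, the cone of divisors $\Eff_3(\M_{0,7})$ is not polyhedral in any characteristic, and \ref{spread} extends this to all $k\geq 3$ and $n\geq k+4$. \end{proof}

\begin{Remark} The proof of \ref{Gm} produces a $(-1)$-curve for every integer $m$, but our argument uses only those on one side of $E_{0,0}$. The tails $\{a,a'\}$ and $\{b,b'\}$ never occur in the same fiber over $B_\lambda$, although they do occur together elsewhere over $U_Q$. Condition (a) of \ref{lifting} therefore requires $2m^2\leq 2c+1$, that is, $m\geq 0$. \end{Remark}

\begin{Remark} The equations of $\varphi$ do not involve the marking $e$, but the proof needs it. Forgetting $e$ contracts the middle components of the fibers $s=0$ and $s=\infty$, and $\varphi^*G$ has degree $2c>0$ on these components. So $D_m$ does not descend to $\M_{0,7}$. We do not know whether $\Eff_2(\M_{0,7})$ is polyhedral. \end{Remark}

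\end{document}
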